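# Localized kernels from Newtonian kernels on analytic surfaces, and the number of poles they need

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Petrushev constructed summability kernels on the sphere, of any width $\varepsilon$ and any polynomial decay, from boundedly many shifts of the Newtonian kernel. We construct such kernels on the boundary of every bounded real-analytic domain in $\mathbb R^d$, $d\ge3$. They use $O(\log^{d-1}(1/\varepsilon))$ poles, with an extra factor $\log\log(1/\varepsilon)$ if $d=3$. This order is optimal for $d\ge4$, and optimal up to the extra factor for $d=3$. Among smooth bounded domains with connected boundary, boundedly many poles suffice only for balls. For the ball we determine the minimal number exactly.

## 1. Introduction

Let $\Phi$ be the fundamental solution of $-\Delta$ in $\mathbb R^d$. Let $\Omega$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and surface measure $\sigma$. Denote by $\Sigma_N(\Omega)$ the set of functions
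$$f(x)=b_0+\sum_{j=1}^N b_j\Phi(x-y_j),\qquad b_j\in\mathbb R,\quad y_j\notin\overline\Omega .$$
Fix $M>d-1$ and $A>0$. For $\eta\in\Gamma$ and $0<\varepsilon<1/10$, let $\mathcal N_\Omega(\eta,\varepsilon)$ be the least $N$ (possibly $\infty$) for which some $f\in\Sigma_N(\Omega)$ satisfies
$$\int_\Gamma f\,d\sigma=1,\qquad |f(x)|\le \frac{A\,\varepsilon^{1-d}}{(1+|x-\eta|/\varepsilon)^{M}}\quad(x\in\Gamma).\tag{1}$$
Complex coefficients would give the same number, since one can take real parts.

### Known results

The main theorem of Ivanov and Petrushev [IP1, Theorem 3.1] concerns the unit ball $B_1$. It says that on the sphere $|x-(1+\varepsilon)\eta|^{-(2m+d-2)}$ is a combination of directional derivatives of order at most $m$ of one Newtonian kernel (and a constant if $d=2$). Replacing derivatives by differences gives, for large $A$,
$$\mathcal N_{B_1}(\eta,\varepsilon)\le \lceil (M-d)/2\rceil+2.\tag{2}$$
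They also give a second construction, based on an idea of Colzani [C]. Their kernels underlie the Jackson estimates in [IP2, IP3], which are again on the ball.

In [IP1] it is stated without proof that the scheme can be used for domains with much more complicated geometry. I know of no earlier bound for $\mathcal N_\Omega$ on general domains in dimension $d\ge3$, and of no lower bound even for the ball.

### New results

Put
$$\Lambda_3(\varepsilon)=\log^2(1/\varepsilon)\,\log\log(1/\varepsilon),\qquad \Lambda_d(\varepsilon)=\log^{d-1}(1/\varepsilon)\quad(d\ge4).$$

**Theorem 1 (all analytic domains).** *Let $d\ge3$, let $\Gamma$ be real-analytic, and let $\eta\in\Gamma$.*

*(a) For $M>d-1$ and $0<\varepsilon<1/10$ there is $f\in\Sigma_N(\Omega)$ with $N\le C\Lambda_d(\varepsilon)$, $\int_\Gamma f\,d\sigma=1$, and*
$$C^{-1}\le \varepsilon^{d-1}(1+|x-\eta|/\varepsilon)^{M}f(x)\le C\qquad(x\in\Gamma),$$
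*where $C=C(\Omega,M)$.*

*(b) Let $0<\delta<1/10$. Let $G$ be holomorphic in $\operatorname{Re}w>-\delta^2$, real for real $w$, with $|G|\le1$. Then there is $f\in\Sigma_N(\Omega)$ with $N\le C(\Omega)\Lambda_d(\delta)$ and $|f(x)-G(|x-\eta|^2)|\le\delta$ on $\Gamma$.*

The lower bounds below allow arbitrary poles and coefficients. Put $\gamma=\frac12\min(1,M-d+1)$.

**Theorem 2 (curvature obstruction).** *Let $d\ge3$, and suppose the principal curvatures of $\Gamma$ at $\eta$ are not all equal. Then for all $M>d-1$ and $A>0$,*
$$\mathcal N_\Omega(\eta,\varepsilon)\ge 10^{-3}\gamma^2\log^2(1/\varepsilon)\quad\text{for all small }\varepsilon.$$

A compact connected hypersurface all of whose points are umbilic is a sphere. Together with (2), this gives the following.

**Corollary.** *Let $d\ge3$, $M>d-1$, and let $\Gamma$ be connected. Then $\mathcal N_\Omega$ is bounded for some $A$ if and only if $\Omega$ is a ball.*

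So the extension suggested in [IP1] is impossible if the number of poles is to stay bounded. A related rigidity theorem, for exact point-to-point reflection, is due to Ebenfelt and Khavinson [EK].

Let $\{Y_{kl}\}$ be a real orthonormal basis of spherical harmonics on $\mathbb S^{d-1}$, with $k$ the degree. Let $\xi_{kl}$ be independent and uniformly distributed in $[-1,1]$. For a small constant $a=a(d)>0$ define the analytic domain
$$\Omega_\xi=\{r\omega:\ \omega\in\mathbb S^{d-1},\ 0\le r<1+\phi_\xi(\omega)\},\qquad \phi_\xi=a\sum_{k,l}e^{-k}\xi_{kl}Y_{kl}.$$

**Theorem 3 (sharpness).** *Let $d\ge3$. Almost surely, for all $M>d-1$ and $A>0$,*
$$\inf_{\eta\in\partial\Omega_\xi}\mathcal N_{\Omega_\xi}(\eta,\varepsilon)\ge c(d,M)\log^{d-1}(1/\varepsilon)\quad\text{for all small }\varepsilon .$$

**Theorem 4 (the ball).** *Let $d\ge2$, $M>d-1$ and $A\ge A_0(d,M)$. Then*
$$\mathcal N_{B_1}(\eta,\varepsilon)=\lceil (M-d)/2\rceil+2\quad\text{for all small }\varepsilon.$$

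The new part of Theorem 4 is the lower bound. For $d=3$, Theorems 1 and 2 determine the order of $\mathcal N_\Omega$, for large $A$, at every non-umbilic point of every analytic boundary, up to the factor $\log\log(1/\varepsilon)$. I do not know whether this factor is needed.

Several classical ideas are used. Geometric clustering of poles goes back to Newman [N]; see [GT] for planar Laplace problems. Testing point sources against complex harmonic polynomials to obtain Hankel matrices is Prony's method, as in [EH]. Counting sign patterns to prove lower bounds is Warren's method [W].

## 2. Standard facts

Write $x=(x',x_d)$, $B_r=B(0,r)$ and $c_0=2/\sigma(\mathbb S^{d-1})$. Thus $c_0x_d|x|^{-d}$ is the Poisson kernel of the half-space.

**(E) Analytic regularity at the boundary [MN].** Let $\psi,h$ be holomorphic and bounded by $R$ in the unit ball of $\mathbb C^{d-1}$, with $\psi$ real at real points and $\psi(0)=0$. Let $u$ be harmonic and bounded by $R$ in $B_1\cap\{x_d>\psi(x')\}$, with continuous boundary values $h(x')$ on the graph. Then $u$ extends harmonically to $B_c$, with $|u|\le C$ there. The constants $c,C>0$ depend only on $d$ and $R$.

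**(S) Propagation of smallness** ([KM] and interior estimates). Let $W$ be a bounded domain, $B\subset W$ a ball and $K\subset W$ compact. There are $C$ and $\theta\in(0,1)$ such that every harmonic $h$ in $W$ satisfies
$$\sup_K(|h|+|\nabla h|)\le C\|h\|_{L^2(B)}^\theta\|h\|_{L^2(W)}^{1-\theta}.$$

**(P) Poisson kernel estimates** ([K] and Schauder estimates for the Green function). The Poisson kernel of $\Omega$ satisfies $P(x,z)\asymp\operatorname{dist}(x,\Gamma)|x-z|^{-d}$, and
$$|P(x,z)-P(x,\tilde z)|\le C|z-\tilde z|\,|x-z|^{-d}\quad\text{if }|z-\tilde z|\le|x-z|/2 .$$
The constants are uniform over small $C^3$ perturbations of the ball.

**(W) Sign patterns [W, PR].** A list of $m$ real polynomials of degree at most $D\ge1$ in $n$ variables takes at most $(CDm)^n$ sign patterns in $\{-,0,+\}^m$. The constant $C$ is absolute.

We also need two elementary facts. First, (1) implies
$$\int_\Gamma|z-\eta|^\gamma|f(z)|\,d\sigma(z)\le C\varepsilon^\gamma.\tag{3}$$
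Second, if $f\in\Sigma_N(B_1)$ and $H$ is a homogeneous harmonic polynomial of degree $k\ge1$, then
$$(2k+d-2)\int_{\mathbb S^{d-1}}fH\,d\sigma=\sum_{j=1}^N\beta_jH(y_j^*),\qquad y_j^*=\frac{y_j}{|y_j|^2},\quad\beta_j=b_j|y_j|^{2-d}.\tag{4}$$
Indeed, by the jump relation, the single layer potential of $(2k+d-2)H$ equals $H(y)$ inside the ball and $|y|^{2-d}H(y^*)$ outside.

## 3. Proof of Theorem 1

To deduce (a) from (b), take $G(w)=2^{-M}(1+w/\varepsilon^2)^{-M/2}$ and $\delta=c\varepsilon^M$. Choose $c$ so that $\delta\le\varepsilon/2$ and $\delta\le\frac12\min_\Gamma G(|x-\eta|^2)$. Then divide $f$ by its integral.

We prove (b). We may assume that $\delta$ is small. Constants depend only on $\Omega$; by compactness they are uniform in $\eta$.

Choose coordinates so that $\eta=0$ and, near $0$, $\Omega=\{x_d>\psi(x')\}$. Here $\psi(0)=0$, $\nabla\psi(0)=0$, and $\psi$ is holomorphic and bounded in a fixed complex ball. Let $u$ be harmonic in $\Omega$ with boundary values $G(|x|^2)$, so that $|u|\le1$.

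We shall write $u$ as a sum of potentials, one for each dyadic scale. The main point is that at small scales $u$ is very nearly symmetric about the normal, and this makes those scales cheap.

### 3.1 Angular degree and multipoles

Let $O(d-1)$ act on $x'$. A function on an invariant set has *angular degree* $\le n$ if, on each sphere $\{|x'|=\text{const},\ x_d=\text{const}\}$, it is a sum of spherical harmonics of degree $\le n$. Let $\Pi_n$ be the corresponding projection. It is orthogonal in $L^2$ of any invariant open set. It is a weighted average over $O(d-1)$, so it preserves harmonicity.

A continuous function on $\mathbb S^{d-2}$ has degree $\le n$ if it is a trigonometric polynomial of degree $\le n$ on every great circle. Indeed, such functions form a closed invariant subspace. For $l>n$ this subspace omits $(x_1+ix_2)^l$. By irreducibility, its elements have no component of degree $l$.

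Put $L=\log(1/\delta)$.

**Lemma 5.** *Let $0<q<1$, and let $\mu$ be a smooth real function supported in $\overline B(p,q\rho)$, with $|\mu|\le C_1\rho^{-2}$. Then $\Phi*\mu$ can be approximated within $\delta^2$ outside $B(p,\rho)$ by a combination of at most $CL^{d-1}$ Newtonian kernels with poles in $B(p,\rho)$. If $p$ is on the $x_d$-axis and $\mu$ has angular degree $\le n$, then $CL(n+1)^{d-2}$ poles suffice. Here $C=C(d,q,C_1)$.*

*Proof.* For $|x-p|\ge\rho$ we have the multipole expansion
$$\Phi*\mu(x)=\sum_{k\ge0}D_k(\partial)\Phi(x-p),\qquad D_k(\xi)=\frac1{k!}\int((p-y)\cdot\xi)^k\mu(y)\,dy .$$
By the Gegenbauer expansion of $\Phi$, the $k$-th term is at most $C(k+1)^{d-3}q^k$ in modulus. We truncate at some $K\le CL$ with error at most $\delta^2/2$.

Suppose $p$ is on the axis and $\mu$ has angular degree $\le n$. The map $\mu\mapsto D_k$ commutes with $O(d-1)$, and hence with $\Pi_n$. So $D_k$ is a sum of terms $Y(\xi')|\xi'|^{2i}\xi_d^l$ with $\deg Y\le n$. Since $\Phi$ is harmonic away from $0$, we may replace $|\xi'|^2$ by $-\xi_d^2$. The degree in $\xi'$ is then at most $n$. In the general case the same bound holds with $n=K$.

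Next replace $\xi_1^2$ repeatedly by $-\xi_2^2-\dots-\xi_d^2$. Only derivatives $\partial^\alpha\Phi(x-p)$ with
$$\alpha\in Q=\{0,1\}\times\{0,\dots,n\}^{d-2}\times\{0,\dots,K\}$$
remain. As $t\to0$, each is the uniform limit on $|x-p|\ge\rho$ of finite differences with poles in $p-tQ$. This grid has $2(n+1)^{d-2}(K+1)$ points. ∎

### 3.2 Approximate symmetry at small scales

**Lemma 6.** *There is $r_0>0$ such that, for $0<r\le r_0$ and $n\ge0$, the function $u$ is uniformly within $Cr^{n/8}$ of a function of angular degree $\le n$ on $B(re_d,r/4)$.*

*Proof.* Fix $\lambda=\sqrt r$. Let $D$ be the closed unit ball of $\mathbb R^{d-1}$. Consider complex-valued $\phi\in C^2(D)$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\|\nabla^2\phi\|_\infty\le\tau$, where $\tau=\tau(d)$ is small. Define
$$k_\phi(x,y)=c_0\,\frac{x_d-\phi(y)-\nabla\phi(y)\cdot(x'-y)}{\big(|x'-y|^2+(x_d-\phi(y))^2\big)^{d/2}},\qquad y\in D,$$
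using the principal branch.

When $x=(x',\phi(x'))$, the base of the power has real part at least $|x'-y|^2/2$, and $|k_\phi|\le C\tau|x'-y|^{2-d}$. So the operator $K_\phi$ on $C(D)$ with this kernel has norm at most $1/2$. Put
$$g_\phi(y)=G\big(\lambda^2(|y|^2+\phi(y)^2)\big),\qquad U[\phi](x)=\int_Dk_\phi(x,y)\,\big((I+K_\phi)^{-1}g_\phi\big)(y)\,dy .$$
The argument of $G$ has nonnegative real part, so $|g_\phi|\le1$. We use two properties of $U$.

(i) Let $\phi$ be real. Then $U[\phi]$ is a double layer potential on the graph of $\phi$. For $x'\in D$ and $t=x_d-\phi(x')>0$,
$$|k_\phi(x,y)|\le C(t+|x'-y|^2)(t+|x'-y|)^{-d}.$$
So $U[\phi]$ is harmonic and bounded by $C$ above the graph. By the jump relation, its boundary values for $|x'|<1$ are $g_\phi$.

(ii) Let $\phi$ be complex, and let $x$ lie in the cone $V=\{2|x'|<x_d<1\}$. The base of the power has real part at least $c(x_d+|y|)^2$, and
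$$|k_\phi(x,y)|\le C(x_d+|y|^2)(x_d+|y|)^{-d}.$$
Hence $|U[\phi](x)|\le C$. By the Neumann series and these integrable bounds, $U[\phi](x)$ is holomorphic in any parameters on which $\phi$ depends holomorphically.

For $z\in\mathbb C$ and a complex $(d-1)\times(d-1)$ matrix $T$, put $\phi_{z,T}(y)=\psi(zTy)/z$, with value $0$ at $z=0$. This function is admissible when $|z|<z_0(1+\|T\|)^{-2}$, for a fixed $z_0>0$. By (ii) and Cauchy's estimates, for $x\in V$,
$$U[\phi_{z,T}](x)=\sum_{k\ge0}z^kU_k(T,x),\qquad |U_k(T,x)|\le Cz_0^{-k}(1+\|T\|)^{2k}.$$
The coefficient $U_k(T,x)$ is entire in $T$. By Liouville's theorem it is a polynomial in $T$ of degree at most $2k$.

For $T\in O(d-1)$, a change of variables gives $U_k(T,x)=U_k(I,(Tx',x_d))$. Let $T$ run through the rotations of a plane containing $x'$. The great circle criterion then shows that $U_k(I,\cdot)$ has angular degree $\le2k$.

Put $u_1(x)=U[\phi_{\lambda,I}](x/\lambda)$. Keeping the terms with $k\le n/2$, we see that on $\lambda V$ the function $u_1$ is within $C(C\lambda)^{n/2}$ of a function of angular degree $\le n$.

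By (i), $u-u_1$ is harmonic and bounded by $C$ in $\Omega\cap B_\lambda$, and it vanishes on $\Gamma\cap B_\lambda$. By (E), rescaled, it extends to $B_{c\lambda}$ with bound $C$. Its Taylor polynomial of degree $n$ therefore approximates it on $B_{2r}$ within $C(Cr/\lambda)^n=C(C\lambda)^n$.

For small $r_0$ we have $B(re_d,r/4)\subset\Omega\cap\lambda V\cap B_{2r}$ and $C\lambda\le r^{1/4}$. Adding the two approximants proves the lemma. ∎

### 3.3 Decomposition by scales

**Extension.** Apply (E) at each $p\in\Gamma$, at the scale $\rho=c(|p|+\delta)$ with $c\le1/8$ small. The points $Z$ of the complexified graph satisfy $|Z-p|\le2\rho$. Considering $|p|\ge\delta$ and $|p|<\delta$ separately, we get
$$\operatorname{Re}\sum_i Z_i^2\ge(|p|-2\rho)_+^2-4\rho^2>-\delta^2 .$$
So the boundary data are holomorphic and bounded by $1$, as (E) requires.

After the resulting balls are shrunk by a factor $3$, the extensions agree on overlaps. Indeed, if two shrunken balls meet, the smaller lies in the unshrunk larger one, and it meets $\Omega$. Thus $u$ is harmonic and bounded by $C$ in
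$$\Omega^*=\{x:\operatorname{dist}(x,\Omega)<5a(|x|+\delta)\}$$
for a small fixed $a>0$.

**Cutoffs.** Put $R=8/a$ and $\langle x\rangle=(|x|^2+\delta^2)^{1/2}$. Decrease $r_0$ so that:

- $r_0=2^{-j_0}$ for an integer $j_0\ge1$;
- $\Omega$ is described by $\psi$ in $B_{5r_0}$, and $|\psi(x')|\le a|x'|/2$ for $|x'|\le5r_0$;
- $B(-Rr_0e_d,Rr_0)$ does not meet $\overline\Omega$.

Assume $\delta<r_0/4$. Let $\vartheta$ be smooth and radial, equal to $1$ on $B_1$ and supported in $B_2$. Put $\vartheta_j(x)=\vartheta(2^jx)$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-2a]$ and to $1$ on $[-a,\infty)$. Let $\chi_1$ be smooth, equal to $1$ within distance $ar_0$ of $\Omega$ and to $0$ beyond distance $2ar_0$. Set
$$\chi=\vartheta_{j_0-1}\,\chi_0(x_d/\langle x\rangle)+(1-\vartheta_{j_0-1})\chi_1 .$$
Then $\chi=1$ near $\overline\Omega$, and $\chi$ is $O(d-1)$-invariant in $B_{2r_0}$. Also $|\nabla^l\chi|\le C\langle x\rangle^{-l}$ for $l\le2$, and each $x\in\operatorname{supp}\chi$ is at distance at least $c\langle x\rangle$ from the complement of $\Omega^*$. Therefore
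$$u=\Phi*\mu\ \text{ on }\overline\Omega,\qquad \mu=-\Delta(\chi u)=-2\nabla\chi\cdot\nabla u-u\Delta\chi,\qquad|\mu|\le C\langle x\rangle^{-2}.$$

Choose $J$ with $\delta\le2^{-J}<2\delta$. Split $\mu$ into the pieces
$$\mu_\infty=(1-\vartheta_{j_0})\mu,\qquad\mu_j=(\vartheta_j-\vartheta_{j+1})\mu\quad(j_0\le j<J),\qquad\mu_J=\vartheta_J\mu .$$

**The outer piece.** The function $\mu_\infty$ is bounded by $C$ and supported in a fixed bounded set at distance at least $c$ from $\Omega$. A partition of unity splits it into $O(1)$ pieces, each supported in a ball whose double misses $\overline\Omega$. By Lemma 5, $CL^{d-1}$ poles approximate $\Phi*\mu_\infty$ within $C\delta^2$ on $\overline\Omega$.

**The innermost piece.** Let $j_0\le j\le J$ and $r=2^{-j}$. On the support of $\mu_j$ we have $|x|\le2r$, $\langle x\rangle\ge r/2$ and $x_d\le-ar/2$. Hence
$$|x+Rre_d|^2\le(R^2-4)r^2 .$$
So Lemma 5 applies with $p=-Rre_d$, $\rho=Rr$ and a fixed $q<1$, and the ball $B(p,\rho)$ misses $\overline\Omega$. In particular, $\mu_J$ costs $CL^{d-1}$ poles.

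**The intermediate pieces.** Let $j_0\le j<J$, and put
$$W=\{\tfrac14<|x|<4,\ x_d>-4a|x|\},\qquad K=\{\tfrac12\le|x|\le2,\ x_d\ge-3a|x|\}.$$
Then $rW\subset\Omega^*$. The part of $\operatorname{supp}\nabla\chi$ in the support of $\vartheta_j-\vartheta_{j+1}$ lies in $rK$, because $|x|\ge\delta$ there.

The function $h(x)=(u-\Pi_nu)(rx)$ is harmonic in $W$. By orthogonality of $\Pi_n$ and Lemma 6,
$$\|h\|_{L^2(W)}\le C,\qquad\|h\|_{L^2(B(e_d,1/4))}\le Cr^{n/8}.$$
By (S), $|h|+|\nabla h|\le Cr^{\theta n/8}$ on $K$. This is at most $C\delta^2$ for $n=n_j=\lceil C_2L/j\rceil$, with a suitable constant $C_2$.

Define $\tilde\mu_j$ by replacing $u$ with $\Pi_{n_j}u$ in the formula for $\mu_j$. It has angular degree $\le n_j$ and obeys the same support restrictions. Moreover $|\mu_j-\tilde\mu_j|\le C\delta^2r^{-2}$, so the two potentials differ by at most $C\delta^2$ everywhere. By Lemma 5, $\tilde\mu_j$ costs $CL(n_j+1)^{d-2}$ poles.

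**Conclusion.** Since $J\le CL$, the total error is at most $CL\delta^2\le\delta$. The total number of poles is at most
$$CL^{d-1}+CL\sum_{j=1}^{J}(L/j)^{d-2}\le C\Lambda_d(\delta).\qquad∎$$

## 4. Proof of Theorem 2

Let $f\in\Sigma_N(\Omega)$ satisfy (1). We use only $\int_\Gamma f\,d\sigma=1$ and (3), so a dilation affects only the constants.

Choose a ball $B\subset\Omega$ whose closure meets $\Gamma$ only at $\eta$. We may assume that $\eta=0$, $B=B(e_d,1)$, and $\Gamma$ is $x_d=\psi(x')$ near $0$. The Hessian of $\psi$ at $0$ is not scalar. After a rotation of $x'$, therefore, $\partial_1\partial_2\psi(0)\ne0$.

Put
$$H_k(x)=x_2(1-x_d+ix_1)^k,\qquad I_k(v)=\int_{\partial B}vH_k\,d\sigma .$$
The polynomial $H_k$ is harmonic, and homogeneous of degree $k+1$ about $e_d$. By (4), there are complex numbers $\alpha_j,w_j$ such that
$$(2k+d)I_k(f)=\sum_{j=1}^N\alpha_jw_j^k\qquad(k\ge1).\tag{5}$$
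We show that this exponential sum is close to a multiple of $1/k$ over a long range. Write $P_0=P(\cdot,0)$.

**Step 1: $|I_k(f)-I_k(P_0)|\le C\varepsilon^\gamma$, uniformly in $k$.**

For $x\in\partial B\setminus\{0\}$ we have $|H_k(x)|\le|x|$ and
$$f(x)-P_0(x)=\int_\Gamma\big(P(x,z)-P(x,0)\big)f(z)\,d\sigma(z).$$
By (3), it suffices to prove
$$\int_{\partial B}|x|\,|P(x,z)-P(x,0)|\,d\sigma(x)\le C|z|^\gamma .$$
On $|x|\ge2|z|$, (P) bounds the integrand by $C|z||x|^{1-d}$. This part contributes at most $C|z|(1+|\log|z||)$.

The remaining part contributes at most $C|z|$. Indeed, the mean value property and Fatou's lemma give $\int_{\partial B}P(x,z)\,d\sigma(x)\le CP(e_d,z)\le C$ for every $z\in\Gamma$.

**Step 2: the singularity of $P_0$.**

Write $v=O_*(|x|^b)$ if $|\partial^\alpha v|\le C_\alpha|x|^{b-|\alpha|}$ near $0$ for all $\alpha$.

For small $t>0$, the function $c_0(x_d+t)|x+te_d|^{-d}$ is harmonic near $\overline\Omega$. On $\Gamma$ we have $|z_d|\le C|z|^2$ and $|z+te_d|\asymp|z|+t$. So, as $t\to0$, its boundary values converge weakly to the unit mass at $0$ plus $c_0z_d|z|^{-d}d\sigma$. Hence
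$$P_0(x)=c_0x_d|x|^{-d}+v(x),$$
where $v$ is the Poisson integral of $-c_0z_d|z|^{-d}$.

These data are bounded by $C|z|^{2-d}$, and $|x|^{2-d}$ is positive and harmonic in $\Omega$. Thus $|v|\le C|x|^{2-d}$. Rescaled interior and boundary Schauder estimates give $v=O_*(|x|^{2-d})$ in $\overline\Omega\setminus\{0\}$. Consequently
$$\partial_dP_0=c_0|x|^{-d}-c_0d\,x_d^2|x|^{-d-2}+O_*(|x|^{1-d}).$$

Integrate in $x_d$ from $\psi(x')$, where $P_0=0$, to $1-\sqrt{1-|x'|^2}$. On $\partial B$ near $0$ we obtain
$$P_0=p(x')+O_*(|x'|^{3-d}),\qquad p(y)=\frac{c_0}{2}\,\frac{|y|^2-y\cdot\nabla^2\psi(0)y}{|y|^d}.\tag{6}$$

**Step 3: $I_k(P_0)=\kappa k^{-2}+O(k^{-3})$ with $\kappa\ne0$.**

Use coordinates $y=(y_1,y'')$ on $\partial B$ defined by
$$y''=(x_2,\dots,x_{d-1}),\qquad 1-x_d+ix_1=\sqrt{1-|y''|^2}\,e^{iy_1}.$$
Then $d\sigma=dy$. Since $x'=y+O_*(|y|^3)$, formula (6) holds with $y$ in place of $x'$.

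Let $\chi(y)$ be a smooth cutoff with small support, equal to $1$ near $0$. The function $(1-\chi)P_0$ is smooth on $\partial B$, and $H_k$ is a spherical harmonic of degree $k+1$ bounded by $1$. So $I_k((1-\chi)P_0)$ decreases faster than any power of $k$. It remains to study
$$\int\chi P_0\,y_2(1-|y''|^2)^{k/2}e^{iky_1}\,dy.$$

We use the following estimate. If $F$ is supported in the unit ball, $b>0$, and $|\partial_{y_1}^lF|\le C_l|y|^{b-(d-1)-l}$ for all $l$, then $\int Fe^{iky_1}dy=O(k^{-b})$. To prove it, cut smoothly at $|y|\approx1/k$ and integrate the outer part by parts more than $b$ times.

With $b=3$, the estimate shows that replacing $P_0$ by $p$ costs $O(k^{-3})$. The factor $(1-|y''|^2)^{k/2}-1$ is independent of $y_1$ and bounded by $k|y|^2$. With $b=4$, the estimate shows that dropping it costs $O(k\cdot k^{-4})$.

Finally, the high derivatives of $(1-\chi)y_2p$ are integrable, so its Fourier transform decreases rapidly at infinity. With $\hat p(\xi)=\int p\,e^{i\xi\cdot y}dy$ in the sense of distributions, we get
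$$I_k(P_0)=-i(\partial_2\hat p)(ke_1)+O(k^{-3}).$$

Write $p=c'|y|^{2-d}+Q(y)|y|^{-d}$, with $Q$ a harmonic quadratic form. Then $\partial_1\partial_2Q\ne0$. For a homogeneous harmonic polynomial $Y$ of degree $l$ on $\mathbb R^{n}$, $n\ge2$, the Fourier transform of $Y(y)|y|^{1-n-l}$ is a nonzero multiple of $Y(\xi)|\xi|^{-1-l}$ [St, Ch. III, §3.3]. Thus
$$\hat p(\xi)=c''|\xi|^{-1}+c'''Q(\xi)|\xi|^{-3},\qquad c'''\ne0 .$$
It follows that $(\partial_2\hat p)(ke_1)=c'''(\partial_1\partial_2Q)k^{-2}$, which proves the claim.

**Step 4: a rank bound.**

Put $s_k=(2k+d)I_k(f)/(2\kappa)$ and $T=\varepsilon^{-\gamma/5}$. By Steps 1 and 3,
$$|ks_k-1|\le C(k^{-1}+k^2\varepsilon^\gamma)\le C/T\qquad(T\le k\le4T^2).\tag{7}$$
Set
$$h=\frac{2\pi^2}{\log T},\qquad n=\Big\lfloor\frac{\log^2T}{4\pi^2}\Big\rfloor,\qquad k_i=\lceil Te^{2ih}\rceil\quad(1\le i\le n).$$
For large $T$ we have $T\le k_i\le2T^2$ and $k_{i+1}/k_i\ge e^h$. Consider the $n\times n$ matrices
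$$E_{ij}=2\sqrt{k_ik_j}\,s_{k_i+k_j},\qquad F_{ij}=\frac{2\sqrt{k_ik_j}}{k_i+k_j}.$$
By (5), $\operatorname{rank}E\le N$. By (7), $\|E-F\|\le Cn/T$.

The matrix $F$ is positive definite. Cauchy's determinant formula gives
$$(F^{-1})_{ii}=\prod_{j\ne i}\Big(\frac{k_i+k_j}{k_i-k_j}\Big)^2\le\prod_{l\ge1}\coth^4\frac{lh}2\le\exp\Big(\frac4h\int_0^\infty\log\coth\frac t2\,dt\Big)=e^{\pi^2/h}=\sqrt T .$$
Hence $\|F^{-1}\|\le\operatorname{tr}F^{-1}\le n\sqrt T$. For small $\varepsilon$ we get $\|F^{-1}\|\,\|E-F\|\le Cn^2/\sqrt T<1$. So $E$ is invertible and $N\ge n$. Since $100\pi^2<1000$, the theorem follows. ∎

## 5. Proof of Theorem 3

For small $a$, the domains $\Omega_\xi$ contain $B_{3/4}$ and have uniformly analytic boundaries. Let $P_\xi$ be their Poisson kernels. In this section $L$ is a large integer.

Call $\xi$ *$L$-bad* if there are $\eta\in\partial\Omega_\xi$ and $f\in\Sigma_N(\Omega_\xi)$, with $N=\lfloor c_*L^{d-1}\rfloor$, such that
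$$|f-P_\xi(\cdot,\eta)|\le e^{-L}\quad\text{on }B_{1/2}.$$
Call such an $f$ a *witness*. The constant $c_*=c_*(d)>0$ is chosen below. By (P), witnesses are uniformly bounded on $B_{1/2}$.

**Step 1: the witnesses fall into at most $e^{C(N+1)L}$ classes, each of diameter at most $e^{-L}$ in $L^\infty(B_{1/4})$.**

The coefficients $c_{kl}=\int_{\mathbb S^{d-1}} f(\omega/2)Y_{kl}(\omega)\,d\sigma$ are bounded by a constant $C_1$. Apply (4) to $f(\cdot/2)$, and treat the coefficient with $k=0$ as a free variable. The $c_{kl}$ then become polynomials of degree at most $k+1$ in $(d+1)N+1$ real variables.

Classify the witnesses by the signs of
$$c_{kl}-me^{-2L},\qquad k\le3L,\quad m\in\mathbb Z,\quad|m|\le C_1e^{2L}+1.$$
By (W), there are at most $e^{C(N+1)L}$ classes. Within a class, the coefficients with $k\le3L$ differ by at most $e^{-2L}$. Since $f(r\omega)=\sum c_{kl}(2r)^kY_{kl}(\omega)$, two witnesses in one class differ on $B_{1/4}$ by at most
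$$Ce^{-2L}+C\sum_{k>3L}k^C2^{-k}\le e^{-L}.$$

**Step 2: a class nearly determines the domain.**

Suppose $\xi$ and $\tilde\xi$ have witnesses in the same class. Then $v=P_\xi(\cdot,\eta)$ and $\tilde v=P_{\tilde\xi}(\cdot,\tilde\eta)$ differ by at most $3e^{-L}$ on $B_{1/4}$.

Choose a unit vector $\omega_0$ orthogonal to $\eta$ and $\tilde\eta$. By (P) and (E), each of $v,\tilde v$ extends, with bound $C$, to a ball of radius $4c_1$ about its boundary point in the direction $\omega_0$. The constant $c_1$ does not depend on $a$, once $a$ is small. Fix $a$ so that $|\phi_\xi|<c_1/2$ for all $\xi$.

Both functions are now harmonic and bounded by $C$ in $B_{1-c_1}\cup B(\omega_0,3c_1)$. By (S),
$$|v-\tilde v|\le Ce^{-cL}\quad\text{on }B(\omega_0,2c_1).$$
Let $\omega$ be a unit vector with $|\omega-\omega_0|<c_1$. At the point $(1+\min(\phi_\xi,\phi_{\tilde\xi})(\omega))\,\omega$, one of $v,\tilde v$ vanishes. By (P), the other is at least $c|\phi_\xi-\phi_{\tilde\xi}|(\omega)$. So $|\phi_\xi-\phi_{\tilde\xi}|\le Ce^{-cL}$ on this cap.

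On each great circle through $\omega_0$, the defining series shows that $\phi_\xi-\phi_{\tilde\xi}$ is a periodic function of the angle $t$, holomorphic and bounded by $C$ for $|\operatorname{Im}t|<1/2$. The two-constants theorem gives
$$\|\phi_\xi-\phi_{\tilde\xi}\|_\infty\le Ce^{-\theta L},\qquad\theta=\theta(d)>0.$$
Hence $|\xi_{kl}-\tilde\xi_{kl}|\le e^{-\theta L/3}$ for all $k\le\theta L/2$. There are at least $cL^{d-1}$ such pairs $(k,l)$.

**Step 3: conclusion.**

The $L$-bad $\xi$ lie in a union of at most $e^{C(N+1)L}$ boxes, each of probability at most $e^{-cL^d}$. For small $c_*$, the total probability is summable in $L$. By the Borel–Cantelli lemma, almost every $\xi$ is $L$-bad for only finitely many $L$.

Fix such a $\xi$, and let $f$ satisfy (1) at any $\eta$. By (P) and (3), $|f-P_\xi(\cdot,\eta)|\le C\varepsilon^\gamma$ on $B_{1/2}$, uniformly in $\eta$. For small $\varepsilon$ this is at most $e^{-L}$, where $L=\lfloor\frac\gamma2\log(1/\varepsilon)\rfloor$. Therefore $f$ has more than $c_*L^{d-1}$ poles. ∎

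## 6. Proof of Theorem 4

**Upper bound.** This is (2), but we include a short explicit proof. Let $m=\lceil(M-d)/2\rceil+1$. Define $a_j>1$ by $(a_j-1)^2/a_j=(j+1)\varepsilon^2$, and put
$$F(x)=\sum_{j=0}^m(-1)^j\binom mj\Phi\Big(\frac{x-a_j\eta}{\sqrt{a_j}}\Big)\in\Sigma_{m+1}(B_1).$$
On the sphere, $|x-a_j\eta|^2/a_j=|x-\eta|^2+(j+1)\varepsilon^2$. The integral formula for an $m$-th difference gives
$$F(x)=c_{m,d}\,\varepsilon^{2m}\int_{[0,1]^m}\big(|x-\eta|^2+\varepsilon^2(1+t_1+\dots+t_m)\big)^{1-d/2-m}dt,\qquad c_{m,d}>0 .$$
Since $2m+d-2\ge M$, the function $F/\int F\,d\sigma$ satisfies (1).

**Lower bound.** Take $\eta=e_d$. Fix $N\ge1$, and suppose that $f_\varepsilon\in\Sigma_N(B_1)$ satisfy (1) along a sequence $\varepsilon\to0$. We must show that $M\le2N+d-4$.

The functions $\varepsilon^{d-1}f_\varepsilon(\varepsilon y,\sqrt{1-\varepsilon^2|y|^2})$, set equal to $0$ for $|y|\ge1/(2\varepsilon)$, are bounded by $A(1+|y|)^{-M}$. Pass to a weak-$*$ limit in $L^\infty(\mathbb R^{d-1})$, and integrate out all variables except $y_1$. By (1), no mass escapes to infinity. We obtain a real function $h$ with
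$$\int_{\mathbb R}h=1,\qquad|h(t)|\le C(1+|t|)^{d-2-M}.\tag{8}$$

Let $\operatorname{Im}z>0$, $\zeta=1-i\varepsilon z$ and $w(x)=x_d-ix_1$. Apply (4) to $H=w^k$, multiply by $\zeta^{-k-1}$, and sum over $k\ge1$. This gives
$$R_\varepsilon(z):=-\frac{\varepsilon^2}2\int_{\mathbb S^{d-1}} f_\varepsilon\Big[\frac{2w}{(\zeta-w)^2}+\frac{(d-2)w}{\zeta(\zeta-w)}\Big]d\sigma=-\frac{\varepsilon^2}2\sum_{j=1}^N\beta_j\Big[\frac1{\zeta-w(y_j^*)}-\frac1\zeta\Big].$$
On the sphere, $|\zeta-w|\ge\varepsilon\operatorname{Im}z$. In the rescaled variable, $(\zeta-w)/\varepsilon\to i(y_1-z)$ locally uniformly. Hence
$$R_\varepsilon(z)\to R(z):=\int_{\mathbb R}\frac{h(t)\,dt}{(t-z)^2}.$$

The sum above shows that $R_\varepsilon=p_\varepsilon/(\zeta q_\varepsilon)$, where $p_\varepsilon,q_\varepsilon$ are polynomials in $z$ of degree at most $N$. All residues of $R_\varepsilon$ are purely imaginary, because the $\beta_j$ are real.

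Normalize the coefficient vector of $q_\varepsilon$ to have length $1$. Along a subsequence, $q_\varepsilon\to q\ne0$. Then $p_\varepsilon$ converges pointwise in the upper half-plane, and hence coefficientwise, to some $p$. Thus $R=p/q$, and $R_\varepsilon\to R$ locally uniformly off the zeros of $q$. Integrating over small circles shows that the residues of $R$ are purely imaginary too.

Put $S(z)=\int h(t)(t-z)^{-1}dt$. In the upper half-plane,
$$S'=R,\qquad|\operatorname{Im}S|\le\pi\|h\|_\infty,\qquad|R(z)|\le\pi\|h\|_\infty/\operatorname{Im}z.$$
A real pole $t_0$ of $R$ would therefore be simple, with residue $i\beta$ for some real $\beta\ne0$. Then $\operatorname{Im}S=\beta\log|z-t_0|+O(1)$ would be unbounded. So $R$ has no real poles.

It follows that $S$ extends analytically across $\mathbb R$, and $h=\pi^{-1}\operatorname{Im}S$ almost everywhere. Use this smooth representative of $h$. With $p/q$ in lowest terms,
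$$\pi h'(t)=\frac{\operatorname{Im}\big(p(t)\overline{q(t)}\big)}{|q(t)|^2}.$$
By (8), $h$ is nonzero and tends to $0$ at $\pm\infty$. So $h'$ has a real zero and is not identically zero. The numerator therefore has degree at least $1$, while the denominator has degree at most $2N$.

For large $t$, then, $h'$ has constant sign and $|h'(t)|\ge ct^{1-2N}$. Thus $|h(t)|\ge ct^{2-2N}$. Comparison with (8) gives $M\le2N+d-4$. ∎

## References

[C] L. Colzani, Hardy spaces on unit spheres, *Boll. Un. Mat. Ital. C* (6) 4 (1985).

[EH] A. El Badia, T. Ha-Duong, An inverse source problem in potential analysis, *Inverse Problems* 16 (2000).

[EK] P. Ebenfelt, D. Khavinson, On point to point reflection of harmonic functions across real-analytic hypersurfaces in $\mathbb R^n$, *J. Anal. Math.* 68 (1996).

[GT] A. Gopal, L. N. Trefethen, Solving Laplace problems with corner singularities via rational functions, *SIAM J. Numer. Anal.* 57 (2019).

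[IP1] K. Ivanov, P. Petrushev, Highly localized kernels on the sphere induced by Newtonian kernels, arXiv, August 2018.

[IP2] K. Ivanov, P. Petrushev, Nonlinear $n$-term approximation of harmonic functions from shifts of the Newtonian kernel, *Trans. Amer. Math. Soc.* 373 (2020), 3117–3176.

[IP3] K. Ivanov, P. Petrushev, Nonlinear approximation of harmonic functions from shifts of the Newtonian kernel in BMO, arXiv:2502.14680.

[K] S. G. Krantz, Calculation and estimation of the Poisson kernel, *J. Math. Anal. Appl.* 302 (2005).

[KM] J. Korevaar, J. L. H. Meyers, Logarithmic convexity for supremum norms of harmonic functions, *Bull. London Math. Soc.* 26 (1994).

[MN] C. B. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, *Comm. Pure Appl. Math.* 10 (1957).

[N] D. J. Newman, Rational approximation to $|x|$, *Michigan Math. J.* 11 (1964).

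[PR] R. Pollack, M.-F. Roy, On the number of cells defined by a set of polynomials, *C. R. Acad. Sci. Paris* 316 (1993).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970.

[W] H. E. Warren, Lower bounds for approximation by nonlinear manifolds, *Trans. Amer. Math. Soc.* 133 (1968).
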